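\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Concentration of the Brownian bridge]{A short proof of the concentration of the Brownian bridge in pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arnaudon and Simon on the exponential concentration of a Brownian bridge with distant endpoints around its geodesic, on a Cartan--Hadamard manifold with pinched negative curvature. The proof conditions the bridge at the two ends of a short time window, inside which the classical heat kernel bounds are already precise enough. It needs no assumption on the derivatives of the curvature, and it provides an error term.
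\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a complete, simply connected, smooth Riemannian manifold of dimension $d\ge2$, with distance $\rho$, and suppose that its sectional curvatures $\kappa$ obey
\begin{equation}\label{pinch}
-c_2^2\;\le\;\kappa\;\le\;-c_1^2,\qquad 0<c_1\le c_2 .
\end{equation}
Given $x\ne y$ in $M$, put $s=\rho(x,y)$. Let $\varphi:\RR\to M$ be the unit-speed geodesic with $\varphi(0)=x$ and $\varphi(s)=y$, and let $S=\varphi([0,s])$. Write $p_t$ for the heat kernel of $\Delta/2$, and $X$ for the Brownian bridge from $x$ to $y$ in time one, that is, Brownian motion from $x$ with drift $\operatorname{grad}\log p_{1-t}(\cdot,y)$. Finally, set
$$\ell_c(h)=c^{-1}\log\cosh(ch)\qquad\text{and}\qquad \KK^a_c=2\ell_c(\sqrt a).$$
We shall prove the following.

\begin{thm}\label{main}
For every $a>0$ there exist $C$ and $s_0$, depending only on $a,d,c_1,c_2$, such that whenever $s=\rho(x,y)\ge s_0$,
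$$-\KK^a_{c_2}-Cs^{-1/4}\;\le\; s^{-1}\log\PP\Big[\sup_{0\le t\le1}\rho^2(X_t,\Gamma)\ge a\Big]\;\le\;-\KK^a_{c_1}+Cs^{-1/4},$$
both for the line $\Gamma=\varphi(\RR)$ and for the segment $\Gamma=S$.
\end{thm}

Taking $y=\exp_x(sv)$ and letting $s\to\infty$, we recover the main result of Arnaudon and Simon \cite[Theorem 1.2]{AS}, uniformly in $x$ and in the unit vector $v$. Their additional Assumption 1.1, a uniform bound on the Christoffel symbols and two of their derivatives, is not needed. One point of normalization should be noted. In the arXiv version of \cite{AS} the pinching is printed as $-c_2\le\kappa\le-c_1$, whereas the constant $\KK^a_c$ and the scalings used there belong to curvature $-c^2$. With the printed convention the rates must be read as $\KK^a_{\sqrt{c_i}}$, as the case $c_1=c_2$ of Theorem \ref{main} confirms.

Concentration of this kind was first established by Eberle \cite{E}, in his work on loop spaces without a spectral gap, and Simon \cite{S} found the exact rate on the hyperbolic plane. The proof in \cite{AS} works with the stochastic differential equation of the bridge. It identifies the drift for large $s$ through a Bismut formula and large deviations in local coordinates. It then compares $\rho^2(X_t,\Gamma)$ with real diffusions, whose passage times are analysed with Girsanov's theorem and hypergeometric functions.

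Our argument uses only the density of the bridge. Travelling at speed $s$, a detour which adds a length $\lambda$ costs a factor $e^{-s\lambda}$, and in curvature $-c^2$ a visit at distance $\sqrt a$ from a long geodesic adds the length $\KK^a_c$. The obstacle is that, under \eqref{pinch}, comparison theorems determine $p_1(x,y)$ only up to a factor $e^{O(s)}$, which is as large as the effect to be measured. But this uncertainty depends on the \emph{distance} travelled, while the cost of the detour depends on the \emph{speed}. We therefore condition on the positions at the times $t\pm s^{-1/4}$. The bridge in between still has speed about $s$, and it covers only a distance $O(s^{3/4})$. Its endpoints lie within $O(\sqrt s)$ of $\Gamma$, which is close enough to leave the length of the detour almost unchanged.

Several ingredients are borrowed. Bounding the density of the bridge by means of heat kernel estimates, and the appearance of $\log\cosh$ through the hyperbolic law of cosines, come from \cite[Lemma 3.4]{E} and its adaptation \cite[Lemma 3.3]{AS}. In \cite{AS} they serve only for a preliminary localization. The energy $J$ of Section \ref{bridge} goes back to Molchanov \cite{M}, and its lower bound in nonpositive curvature, used in Lemma \ref{rough}, also appears in work of Chen and Ouyang described in \cite{CNO}. Three close observation times are used for another purpose, on the hyperbolic loop space, by Lin and Wu \cite{LW}. What we add is the observation that conditioning on a window turns the rough bounds into the sharp rates. No result of \cite{AS,E,S} is used below.

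\section{Some features of pinched Cartan--Hadamard manifolds}

In this section and the next, $C$ denotes a positive constant which depends only on $d$ and $c_2$ and may change at each occurrence.

\subsection{Comparison theorems}
We rely on four classical facts. For the first three, see \cite{CE} and \cite[Chapter II.1]{BH}.

\smallskip\noindent
(A) \emph{Nonpositive curvature.} Each map $\exp_m^{-1}:M\to T_mM$ is $1$-Lipschitz. For every point $o$ and every unit-speed geodesic $\eta$, the function $h\mapsto\rho^2(\eta(h),o)-h^2$ is convex.

\smallskip\noindent
(B) \emph{Rauch--Toponogov comparison.} If the segments from $m$ to $u$ and from $m$ to $z$ have lengths $R$ and $h$ and make an angle $\theta$, then
$$\cosh\big(c\rho(u,z)\big)\;\ge\;\cosh(cR)\cosh(ch)-\sinh(cR)\sinh(ch)\cos\theta$$
for $c=c_1$, and the reverse inequality holds for $c=c_2$.

\smallskip\noindent
(C) \emph{Volume comparison.} In normal coordinates $v\in T_mM$, the Riemannian volume has a density between $1$ and $e^{(d-1)c_2|v|}$.

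\smallskip\noindent
(D) \emph{Heat kernel comparison.} For $0<t\le1$ and $\rho=\rho(u,z)$,
\begin{equation}\label{heat}
C^{-1}t^{-d/2}e^{-\rho^2/2t-C\rho}\;\le\;p_t(u,z)\;\le\;Ct^{-d/2}e^{-\rho^2/2t}.
\end{equation}
Indeed, $p_t$ is at most the Euclidean kernel \cite{DGM} and at least the kernel of the space of constant curvature $-c_2^2$ \cite{CY}; see also \cite[Section 4.5]{H}. By \cite{DM}, the kernel in curvature $-1$ is comparable, for all $t>0$ and $\rho\ge0$, with
$$t^{-d/2}(1+\rho)(1+\rho+t)^{(d-3)/2}\,e^{-(d-1)^2t/8-(d-1)\rho/2-\rho^2/2t},$$
and the lower bound in \eqref{heat} follows by scaling.

\smallskip
From (C) we obtain, for $m\in M$, $D\ge0$ and $0<t\le1$,
\begin{equation}\label{tail}
\begin{split}
\int_{\rho(m,z)\ge D}t^{-d/2}e^{-\rho^2(m,z)/2t}\,dz
&\;\le\; e^{-D^2/4t}\int_{\RR^d}t^{-d/2}e^{-|v|^2/4t+C|v|}\,dv\\
&\;\le\;Ce^{-D^2/4t}.
\end{split}
\end{equation}

\subsection{Two geometric lemmas}
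Let $\Gamma$ be a geodesic line or segment, and let $g=\rho(\cdot,\Gamma)$. Call a unit-speed geodesic ray $\eta$ \emph{normal} if $\eta(0)\in\Gamma$ and $\langle\dot\eta(0),\exp_{\eta(0)}^{-1}o\rangle\le0$ for all $o\in\Gamma$. Every point $z$ lies on a normal ray. If $z\notin\Gamma$, take the ray through $z$ issued from its nearest point on $\Gamma$; if $z\in\Gamma$, take any ray from $z$ orthogonal to $\Gamma$.

\begin{lemma}\label{angle}
If $\eta$ is a normal ray, then for all $h\ge0$ and $u\in M$,
$$g(\eta(h))=h\qquad\text{and}\qquad\big\langle\dot\eta(h),\exp_{\eta(h)}^{-1}u\big\rangle\le g(u).$$
\end{lemma}

\begin{proof}
For $o\in\Gamma$, the function $F(h)=\rho^2(\eta(h),o)-h^2$ is convex by (A), and
$$F'(h)=-2\big\langle\dot\eta(h),\exp_{\eta(h)}^{-1}o\big\rangle-2h.$$
Since $F(0)\ge0$ and $F'(0)\ge0$, both $F$ and $F'$ are nonnegative on $[0,\infty)$. The first fact gives $g(\eta(h))=h$. The second gives $\langle\dot\eta(h),\exp_{\eta(h)}^{-1}o\rangle\le0$, whence $\langle\dot\eta(h),\exp_{\eta(h)}^{-1}u\rangle\le\rho(u,o)$ because $\exp_{\eta(h)}^{-1}$ is $1$-Lipschitz. Now minimize over $o$.
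\end{proof}

The next lemma measures the length added by an almost perpendicular step.

\begin{lemma}\label{detour}
Let $m,u,z\in M$, $R=\rho(m,u)$, $h=\rho(m,z)$ and $0\le\e<1$.

\noindent{\rm(a)} If $\langle\exp_m^{-1}z,\exp_m^{-1}u\rangle\le\e Rh$ and $(1-\e)\cosh(c_1h)\ge1$, then
$$\rho(u,z)\;\ge\;R+\ell_{c_1}(h)+c_1^{-1}\log(1-\e).$$
{\rm(b)} If $\langle\exp_m^{-1}z,\exp_m^{-1}u\rangle\ge-\e Rh$, then
$$\rho(u,z)\;\le\;R+\ell_{c_2}(h)+c_2^{-1}\big(\e+e^{-2c_2R}\big).$$
\end{lemma}

\begin{proof}
We apply (B), with $\theta=\pi/2$ if $Rh=0$, and use $\sinh\le\cosh$. In case (a), setting $\mu=(1-\e)\cosh(c_1h)\ge1$, we get
$$\cosh\big(c_1\rho(u,z)\big)\;\ge\;\mu\cosh(c_1R)\;\ge\;\cosh(c_1R+\log\mu).$$
In case (b), we get
$$e^{c_2\rho(u,z)}\;\le\;2(1+\e)\cosh(c_2R)\cosh(c_2h)\;=\;(1+\e)(1+e^{-2c_2R})\,e^{c_2(R+\ell_{c_2}(h))}.$$
Both assertions follow.
\end{proof}

\section{Three estimates on the bridge}\label{bridge}

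We recall the standard description of $X$. It is continuous on $[0,1]$, and its time reversal is the bridge from $y$ to $x$. For $t<1$, its law on $[0,t]$ has density $p_{1-t}(B_t,y)/p_1(x,y)$ with respect to that of a Brownian motion $B$ started at $x$. Consequently, if $0\le t_-<t<t_+\le1$ and $T=t_+-t_-$, then the conditional law of $X_t$ given $(X_{t_-},X_{t_+})=(u,w)$ has density
$$q(z)=\frac{p_{t-t_-}(u,z)\,p_{t_+-t}(z,w)}{p_T(u,w)}.$$
Set $\sigma=(t-t_-)(t_+-t)/T$ and
$$J(z)=\frac{\rho^2(u,z)}{2(t-t_-)}+\frac{\rho^2(z,w)}{2(t_+-t)}-\frac{\rho^2(u,w)}{2T}.$$

\begin{lemma}\label{density}
For all $z\in M$,
\begin{equation}\label{q}
C^{-1}e^{-C(\rho(u,z)+\rho(z,w))}\;\le\;\sigma^{d/2}e^{J(z)}q(z)\;\le\;Ce^{C\rho(u,w)}
\end{equation}
and
\begin{equation}\label{J}
J(z)\;\ge\;\frac{\rho(u,w)}{T}\,\big(\rho(u,z)+\rho(z,w)-\rho(u,w)\big).
\end{equation}
\end{lemma}

\begin{proof}
Inserting \eqref{heat} in the definition of $q$ gives \eqref{q}. For \eqref{J}, apply the inequality $b^2/2\alpha\ge\nu b-\nu^2\alpha/2$, with $\nu=\rho(u,w)/T$, to the first two terms of $J$.
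\end{proof}

Used on the whole interval $[0,1]$, these bounds locate the bridge up to a distance of order $\sqrt s$.

\begin{lemma}\label{rough}
For all $t\in[0,1]$ and $D>0$,
$$\PP\big[\rho(X_t,\varphi(st))\ge D\big]\;\le\;Ce^{Cs-D^2}.$$
\end{lemma}

\begin{proof}
We may assume $0<t<1$. Take $t_-=0$ and $t_+=1$, so that $(u,w)=(x,y)$ and $\sigma=t(1-t)\le1/4$. The convexity in (A), applied along $\varphi$, gives
$$\rho^2(z,\varphi(st))\;\le\;(1-t)\rho^2(x,z)+t\rho^2(z,y)-t(1-t)s^2\;=\;2\sigma J(z).$$
By \eqref{q} and \eqref{tail}, the probability is at most $Ce^{Cs}e^{-D^2/4\sigma}$.
\end{proof}

The last estimate reduces the supremum over $t$ to polynomially many times.

\begin{lemma}\label{grid}
Let $\delta=1/s$ and $N=2\lceil s^5\rceil$. If $s$ is large enough, depending only on $d$ and $c_2$, then with probability at least $1-e^{-s^2}$ every point of the path $X$ lies within $2\delta$ of one of the points $X_{i/N}$, $0\le i\le N$.
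\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion with any starting point, and let $\zeta$ be the first time at which $\rho(B_0,B_t)=2\delta$. If $\zeta\le1/N$, then $\rho(B_0,B_{1/N})\ge\delta$ or $\rho(B_\zeta,B_{1/N})\ge\delta$. Hence the strong Markov property, \eqref{heat} and \eqref{tail} give
$$\PP[\zeta\le1/N]\;\le\;Ce^{-N\delta^2/4}\;\le\;Ce^{-s^3/2}.$$
By \eqref{heat}, the law of $X$ on $[0,1/2]$ has density at most $Ce^{Cs^2}$ with respect to that of Brownian motion. Summing over the $N/2$ intervals of the grid, we see that the assertion fails on $[0,1/2]$ with probability at most $CNe^{Cs^2-s^3/2}$. Time reversal gives the same bound on $[1/2,1]$.
\end{proof}

\section{Proof of the theorem}

From now on, constants, including those implied by $O(\cdot)$, depend only on $a,d,c_1,c_2$, and $s$ is larger than such a constant. Put $r=\sqrt a$ and keep $\delta$ and $N$ as in Lemma \ref{grid}. Note that $\ell_c$ is increasing and $1$-Lipschitz on $[0,\infty)$, so that $\KK^a_c\le2r$. Since $S\subset\varphi(\RR)$, it suffices to prove the lower bound for the line and the upper bound for the segment.

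By Lemma \ref{rough} we can fix a constant $A$ such that, with $D=A\sqrt s$,
\begin{equation}\label{good}
\PP\big[\rho(X_t,\varphi(st))>D\big]\;\le\;Ce^{-2rs}\qquad\text{for all }t\in[0,1].
\end{equation}
Set $\tau=s^{-1/4}$ and $L=s\tau=s^{3/4}$, so that $D/L=A\tau$ and $D/\tau=AL$. To $t\in(0,1)$ we attach the window
$$t_-=\max(t-\tau,0),\qquad t_+=\min(t+\tau,1),$$
whose length $T$ lies in $[\tau,2\tau]$. Call a value $(u,w)$ of $(X_{t_-},X_{t_+})$ \emph{good} if
$$\rho(u,\varphi(st_-))\le D\qquad\text{and}\qquad\rho(w,\varphi(st_+))\le D,$$
where it is understood that $u=x$ if $t_-=0$ and $w=y$ if $t_+=1$. For a good pair we have $|\rho(u,w)-sT|\le2D$, and therefore
\begin{equation}\label{speed}
\rho(u,w)=O(L)\qquad\text{and}\qquad\rho(u,w)/T=s+O(L).
\end{equation}

\medskip\noindent
{\bf Proof of the lower bound.} Let $\Gamma=\varphi(\RR)$ and $t=1/2$, so that $T=2\tau$ and $\sigma=\tau/2$. Fix a good pair $(u,w)$. Let $m$ be its midpoint and $R=\rho(u,w)/2=L+O(D)$. Choose a normal ray $\eta$ through $m$, say $m=\eta(h_0)$, and put $z_0=\eta(h_0+r+\delta)$. By Lemma \ref{angle}, $g\ge r$ on the ball $U$ with centre $z_0$ and radius $\delta$. Since $\exp_m^{-1}u=-\exp_m^{-1}w$, the same lemma gives
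$$\big\langle\dot\eta(h_0),\exp_m^{-1}u\big\rangle\;\ge\;-g(w)\;\ge\;-D,$$
and likewise with $u$ and $w$ exchanged. So Lemma \ref{detour}(b) applies to $(m,u,z_0)$ and to $(m,w,z_0)$, with $h=r+\delta$ and $\e=D/R=O(\tau)$. It shows that for all $z\in U$,
$$\max\big(\rho(u,z),\rho(z,w)\big)\;\le\;R+b,\qquad\text{where }b=\ell_{c_2}(r)+O(\tau).$$
As $R/\tau=s+O(L)$ by \eqref{speed}, it follows that
$$J(z)\;\le\;\frac{(R+b)^2-R^2}{\tau}\;=\;s\KK^a_{c_2}+O(L).$$
By \eqref{q}, $q\ge\exp(-s\KK^a_{c_2}-O(L))$ on $U$, and by (C) the volume of $U$ is at least $C^{-1}s^{-d}$. The pair $(X_{t_-},X_{t_+})$ is good with probability at least $1/2$, by \eqref{good}. Integrating over good pairs, we conclude that
$$\PP\big[g(X_{1/2})\ge r\big]\;\ge\;\exp\big(-s\KK^a_{c_2}-O(L)\big),$$
which implies the lower bound.

\medskip\noindent
{\bf Proof of the upper bound.} Let $\Gamma=S$ and $t=i/N$ with $0<i<N$, so that $\sigma\ge1/(2N)$. Fix a good pair $(u,w)$, and let $z$ be a point of
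$$V=\big\{z\in M:\ \rho(z,\varphi(st))\le D,\ \ g(z)\ge r-2\delta\big\}.$$
Let $m$ be the point of $S$ nearest to $z$, and let $h=\rho(m,z)=g(z)$. Then $h\le D$, whence $\rho(m,\varphi(st))\le2D$. We claim that
$$g(u)\le\e\,\rho(m,u),\qquad\text{where }\e=2D/L=O(\tau).$$
Indeed, if $t_-=0$, then $u=x$ and $g(u)=0$. Otherwise $t-t_-=\tau$, so that $\rho(m,u)\ge L-3D\ge L/2$, while $g(u)\le D$.

Lemma \ref{angle}, applied at the origin of the normal ray from $m$ through $z$, now yields
$$\big\langle\exp_m^{-1}z,\exp_m^{-1}u\big\rangle\;\le\;h\,g(u)\;\le\;\e h\,\rho(m,u).$$
Moreover $(1-\e)\cosh(c_1h)\ge(1-\e)\cosh(c_1r/2)\ge1$ for large $s$. By Lemma \ref{detour}(a),
$$\rho(u,z)\;\ge\;\rho(u,m)+\ell_{c_1}(r)-O(\tau),$$
and the same argument applies to $w$. Adding the two inequalities and using $\rho(u,m)+\rho(m,w)\ge\rho(u,w)$, we find
$$\rho(u,z)+\rho(z,w)-\rho(u,w)\;\ge\;\KK^a_{c_1}-O(\tau).$$
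Together with \eqref{J} and \eqref{speed}, this gives $J\ge s\KK^a_{c_1}-O(L)$ on $V$.

By \eqref{q} and \eqref{speed} we thus have $q\le\exp(-s\KK^a_{c_1}+O(L))$ on $V$, and by (C) the volume of $V$ is at most $e^{O(D)}$. Integrating over good pairs, and applying \eqref{good} at the three times $t_-,t,t_+$, we obtain
$$\PP\big[g(X_{i/N})\ge r-2\delta\big]\;\le\;\exp\big(-s\KK^a_{c_1}+O(L)\big)+3Ce^{-2rs}.$$
The left side vanishes for $i=0$ and $i=N$. Since $\KK^a_{c_1}\le2r$ and $N=O(s^5)$, Lemma \ref{grid} finally gives
$$\PP\Big[\sup_{0\le t\le1}g(X_t)\ge r\Big]\;\le\;N\exp\big(-s\KK^a_{c_1}+O(L)\big)+e^{-s^2}\;\le\;\exp\big(-s\KK^a_{c_1}+O(L)\big).$$
This proves Theorem \ref{main}. \qed

\begin{remarks}
(a) Arnaudon and Simon obtain $\KK^a_c$ by integrating the coefficients of a real diffusion, and they point out that a geometric interpretation is missing. The proof above provides one. In constant curvature $-c^2$, Lemma \ref{detour} shows that $\KK^a_c$ is the limit of $\rho(u,z)+\rho(z,w)-\rho(u,w)$ when $u$ and $w$ go to the two ends of a line at distance $\sqrt a$ from $z$.

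(b) Strict negativity of the curvature enters only through Lemma \ref{detour}(a). The lower bound therefore holds whenever $-c_2^2\le\kappa\le0$, and it is already achieved at the single time $t=1/2$.

(c) The asymptotics of $\operatorname{grad}\log p_t$ obtained in \cite[Section 4]{AS} are of independent interest. The present argument bypasses them and does not reprove them.
\end{remarks}

\end{document}
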